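# Posterior Asymptotics for the Number of States in the Infinite Hidden Markov Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the infinite hidden Markov model learns the number of hidden states when the data come from a $k$-state hidden Markov model with positive transition probabilities. For a class of emission families that includes overlapping Gaussian location and Poisson emissions, we find the limit of the posterior distribution of the number of visited states. It depends only on $k$ and on the lower endpoint $\gamma_*$ of the support of the prior on the top-level concentration parameter. The posterior probability of the true number tends to $2^{-\gamma_*}$. The model is therefore inconsistent for every fixed choice of its hyperparameters and consistent under the customary gamma hyperpriors. We also obtain the exact order of the marginal likelihood and a nearly parametric contraction rate. The proofs merge the infinitely many surplus states into one hypernode.

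## 1 Introduction

This article is about estimating the number of regimes in a time series. Hidden Markov models (HMMs) are used to segment speech, genomes and financial returns, and the number of hidden states is rarely known. A standard response is the *infinite hidden Markov model* (iHMM; Beal et al., 2002; Teh et al., 2006), which puts a hierarchical Dirichlet process (HDP) prior on the rows of an infinite transition matrix. The number $K_n$ of states visited up to time $n$ is then reported as the number of regimes. In practice the iHMM often produces redundant states (Fox et al., 2011). We ask whether these disappear as $n$ grows.

For independent data the corresponding question has been studied at length. Miller and Harrison (2013, 2014) proved that Dirichlet process (DP) mixtures with fixed concentration are inconsistent for the number of components, and Alamichel et al. (2022) extended this to other priors. Ascolani (2026) showed that the posterior number of clusters in DP location mixtures has order $\log n$. Ascolani et al. (2023) obtained consistency under a hyperprior for compactly supported, completely separated components. Hairault et al. (2022) bounded the marginal likelihood from above. For HMMs, the closest work is that of Gassiat and Rousseau (2014) and van Havre et al. (2016), who study priors on chains with finitely many states, following the analysis of overfitted mixtures by Rousseau and Mengersen (2011). None of these results covers the iHMM, which has infinitely many states, random Dirichlet parameters accumulating at zero, and no uniform mixing rate. To our knowledge, neither consistency nor inconsistency for the number of states has been proved for it.

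We settle the question with two devices. The first, which also underlies the graphical Dirichlet process of Chakrabarti et al. (2023), is that a suitably weighted average of DPs is a DP, so that many nodes can be replaced by a *hypernode* whose concentration is the sum of theirs. We apply it to the surplus states. The second is the use of a gamma-distributed concentration whose shape is the concentration one level up. In their work a similar law is a prior assumption. Here it arises as the limiting posterior law of the rescaled concentration of the hypernode, and it turns the surplus states into a Poisson process. We make three contributions.

1. We determine the order of the marginal likelihood and prove contraction at a nearly parametric rate.
2. We prove consistency for the number of states under gamma hyperpriors, with no separation of the emission distributions and no tuning with $n$.
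3. We find the limiting posterior of $K_n$ for general hyperpriors, which gives a necessary and sufficient condition for consistency.

Section 2 reviews the DP and the iHMM. Section 3 gives the assumptions and the hypernode representation. Section 4 states the results and Section 5 discusses their scope. The proofs are in the appendices.

## 2 Preliminaries

### 2.1 Dirichlet process

Write $DP(\alpha,G)$ for the DP with concentration $\alpha$ and base probability measure $G$ (Ferguson, 1973). Write $\mathrm{GEM}(\gamma)$ for the stick-breaking weights with concentration $\gamma$, and $\mathrm{PD}(\gamma)$ for the same weights in decreasing order. Gamma laws are specified by shape and rate, and $(a)_l=\Gamma(a+l)/\Gamma(a)$. We use two known facts.

**Lemma 1.** *(a) If $G_i\sim DP(a_i,H_i)$, $i\le l$, and $w\sim Dir(a_1,\dots,a_l)$ are independent, then $\sum_iw_iG_i\sim DP(a,\sum_ia_iH_i/a)$, where $a=\sum_ia_i$.*

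*(b) If $x\sim Gamma(\gamma,b)$ and $\beta'\sim\mathrm{PD}(\gamma)$ are independent, then the points $x\beta'_j$ form a Poisson process with intensity $\gamma y^{-1}e^{-by}dy$.*

Part (a) is the process form of Lemma 2 of Chakrabarti et al. (2023), and goes back to Sethuraman (1994) and Williamson et al. (2013). For part (b), see Kingman (1975). When the $H_i$ have disjoint supports, (a) says that the masses a DP gives to the cells of a partition and its normalized restrictions to those cells are independent.

### 2.2 Infinite hidden Markov model

Let $\{f_\theta:\theta\in\Theta\}$ be a family of densities indexed by an open set $\Theta\subset\mathbb R^d$, and let $H$ be a probability measure on $\Theta$. Given $\alpha,\gamma>0$, the iHMM is

$$
\begin{aligned}
&\beta\sim\mathrm{GEM}(\gamma),\qquad \pi_i\mid\beta\overset{iid}{\sim}DP(\alpha,\beta),\qquad \theta_i\overset{iid}{\sim}H,\qquad i\ge1,\\
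&s_1\sim\beta,\qquad s_{t+1}\mid s_t\sim\pi_{s_t},\qquad X_t\mid s_t\sim f_{\theta_{s_t}}.
\end{aligned}
$$

Put $X=(X_1,\dots,X_n)$ and $K_n=\#\{s_1,\dots,s_n\}$. We write $\mathbb P$ for the joint law under the model and $\Pi(\cdot\mid X)$ for the posterior.

## 3 Setting

### 3.1 The true model

The data have law $\mathbb P_0$, that of an HMM with $k\ge1$ states. Its emission parameters $\theta_1^0,\dots,\theta_k^0$ are distinct, its transition matrix $P^0$ has positive entries, and its initial law is arbitrary. Put

$$m=k(k-1),\qquad D=m+kd.$$

We assume that $H$ has a density $h$ that is continuous and positive at each $\theta_j^0$.

The *label* of $\theta$ is the index of the nearest $\theta_j^0$, with ties going to the smallest index. The label of state $i$ is that of $\theta_i$. Let $e_j(\theta)$ be the indicator of label $j$, and define

$$\Delta(\theta)=\min\{1,\min_j|\theta-\theta_j^0|\},\qquad \zeta_j(\theta)=(\theta-\theta_j^0)\,e_j(\theta)\,1\{\Delta(\theta)<1\}.$$

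For a bounded function $g$, let $\bar g(\theta)=\int gf_\theta$. We use three conditions on the emissions.

* **(A1)** There are bounded real functions $g_0,\dots,g_k$ and bounded $\mathbb R^d$-valued functions $g'_1,\dots,g'_k$ such that $\Delta^2\le\bar g_0\le C\Delta^2$ and $|\bar g_j-e_j|+|\bar g'_j-\zeta_j|\le C\Delta^2$ for $1\le j\le k$.
* **(A2)** $\|\sqrt{f_\theta}-\sqrt{f_{\theta_j^0}}\|_2\le C|\theta-\theta_j^0|$ near each $\theta_j^0$.
* **(A3)** $\int f_\theta^2/f_{\theta'}$ is bounded on compact subsets of $\Theta^2$.

Condition (A1) is a form of second-order identifiability. The use of a nonnegative function vanishing at the true atoms comes from the method of moments (Lindsay, 1989).

**Location families.** Every family $f_\theta=f(\cdot-\theta)$ on $\mathbb R^d$ satisfies (A1). To see this, choose $t_0$ so that the characteristic function $\hat f$ has no zero in $\{|t|\le t_0\}$. If $\mu$ is a finite complex measure on this ball, then $\int e^{it\cdot\theta}\mu(dt)$ is the mean of the bounded function $\int e^{it\cdot x}\hat f(t)^{-1}\mu(dt)$. Let $\psi$ be the characteristic function of the uniform law on $\{|t|\le t_0/k\}$, and take $\bar g_0=C\prod_j\{1-\psi(\theta-\theta_j^0)\}$.

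For the other functions, take trigonometric polynomials with frequencies in the ball and with the required values and gradients at the $\theta_j^0$. These exist because the functions $e^{it\cdot\theta_j^0}$ and $t_le^{it\cdot\theta_j^0}$ are linearly independent on the ball. Conditions (A2) and (A3) hold when $f$ is Gaussian, Laplace, logistic or Student.

**Other families.** For Poisson emissions, $(1-b)^X$ has mean $e^{-b\theta}$. Hence every polynomial of degree at most $2k$ in $y=e^{-\theta/(2k)}$ is the mean of a bounded function. The polynomial $\prod_j(y-y_j)^2$ and Hermite interpolation give (A1), and (A2) and (A3) also hold. Centered Gaussian emissions with unknown variance satisfy (A2), and satisfy (A1) by the same argument applied to $\cos(tX)$.

### 3.2 Hyperpriors

Let $\gamma_*\ge0$ be the infimum of the support of the prior on $\gamma$. We assume the following throughout.

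* **(H)** The positive variables $\alpha$ and $\gamma$ are independent and have moments of all orders, and $\mathbb E\,\alpha^{-\gamma'}<\infty$ for some $\gamma'>\gamma_*$.

Fixed hyperparameters satisfy (H) with $\gamma_*=\gamma$. Independent gamma priors, as used by Teh et al. (2006), satisfy it with $\gamma_*=0$. Define

$$v_n=\mathbb E\big[\gamma^{k-1}(\log n)^{-\gamma}\big],\qquad \kappa_n=n^{-D/2}v_n .$$

Then $v_n$ is bounded, and $v_n=(\log n)^{-\gamma_*+o(1)}$.

### 3.3 The hypernode representation

A *marking* is an ordered choice of $k$ distinct states. We rename these $1,\dots,k$, and number the remaining *surplus* states $k+1,k+2,\dots$ in decreasing order of $\beta$. For an event $\mathcal E$ about a marked configuration, let $\mathbf M(\mathcal E)$ be the $\mathbb P$-expected number of markings for which $\mathcal E$ holds. This is a $\sigma$-finite measure. Put

$$\beta_0=\sum_{j>k}\beta_j,\qquad p_j=\frac{\beta_j}{1-\beta_0}\ \ (j\le k),\qquad \beta'_j=\frac{\beta_{k+j}}{\beta_0},$$

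$$\varepsilon_i=\sum_{j>k}\pi_{ij},\qquad P_{ij}=\frac{\pi_{ij}}{1-\varepsilon_i}\ \ (i,j\le k),\qquad \pi'_{ij}=\frac{\pi_{i,k+j}}{\varepsilon_i}.$$

When $k=1$, we have $p=P=1$ and $dp$ denotes a unit mass.

**Lemma 2 (Hypernode Representation).** *Under $\mathbf M$, given $(\alpha,\gamma)$, the pair $(\beta_0,p)$ has intensity*

$$\gamma^k\beta_0^{\gamma-1}(1-\beta_0)^{-1}\prod_{j\le k}p_j^{-1}\,d\beta_0\,dp,$$

*and independently $\beta'\sim\mathrm{PD}(\gamma)$. Given $(\alpha,\gamma,\beta)$, the following variables are independent:*

$$P_{i\cdot}\sim Dir(\alpha(1-\beta_0)p),\qquad \varepsilon_i\sim Beta(\alpha\beta_0,\alpha(1-\beta_0)),\qquad \pi'_i\sim DP(\alpha\beta_0,\beta').$$

*Proof.* Draw $k$ states independently from $\beta$. They are distinct with probability $\gamma^k/(\gamma)_k$. On that event, conjugacy of the DP and Lemma 1(a) show that their weights and the remaining mass are $Dir(1,\dots,1,\gamma)$, independently of $\beta'\sim\mathrm{PD}(\gamma)$. A given marking is drawn with probability $\prod_{j\le k}\beta_j$. Dividing by this probability gives the intensity $\gamma^k\beta_0^{\gamma-1}\prod_jd\beta_j/\beta_j$, and a change of variables gives the first claim. The second is Lemma 1(a). ∎

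The surplus states thus act as one node with concentration $\alpha\beta_0$. We call $\varepsilon=\max_{i\le k}\varepsilon_i$ the *leak* into this hypernode.

## 4 The Posterior of the Number of States

All limits in this section are in $\mathbb P_0$-probability.

### 4.1 Marginal likelihood and contraction

Let $Z_n$ be the marginal likelihood of the iHMM divided by the true likelihood.

**Theorem 1 (Marginal Likelihood and Contraction).** *Assume (A1) and (A2). Then $Z_n/\kappa_n$ and $\kappa_n/Z_n$ are bounded in probability. For each $\eta>0$, the following holds with posterior probability tending to one. There are $k$ states that are occupied at all but $n^{1/2+\eta}$ times, and their emission parameters and mutual transition probabilities are within $n^{-1/2+\eta}$ of the true ones.*

The factor $n^{-D/2}$ is that of a regular $D$-dimensional model. For fixed hyperparameters, allowing infinitely many states costs only a further factor $(\log n)^{-\gamma}$.

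### 4.2 Consistency

**Theorem 2 (Consistency).** *Assume (A1) and (A2). If $\gamma_*=0$, then $\Pi(K_n=k\mid X)\to1$. In particular, this holds for any independent gamma priors on $\alpha$ and $\gamma$.*

Theorems 1 and 2 are proved in Appendix C.

### 4.3 The limit law

For $\gamma>0$, put $A_0=k/2$ and let $A_1<A_2<\cdots$ be the points of a Poisson process on $(k/2,\infty)$ with intensity $\gamma\,da/a$. Define

$$Y_{\gamma,k}=\max\Big\{l\ge0:\ \sum_{i=1}^l\frac{A_i-A_{i-1}}{k+i-1}<\frac12\Big\},$$

and put $Y_{0,k}=0$. The maximum is finite because $A_l$ grows exponentially.

**Theorem 3 (Limit Law).** *Assume (A1)–(A3). Then the posterior law of $K_n$ converges in total variation to the law of $k+Y_{\gamma_*,k}$.*

Since $Y_{\gamma,k}=0$ exactly when $A_1\ge k$, we obtain the following.

**Corollary 3.1.** *Under (A1)–(A3),*

$$\Pi(K_n=k\mid X)\to2^{-\gamma_*}.$$

*The iHMM is consistent for the number of states if and only if $\gamma_*=0$.*

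The proof of Theorem 3 is in Appendix D. The constant $2^{-\gamma_*}$ has a simple explanation. The prior mass of a leak below $n^{-a}$ is proportional to $a^{-\gamma_*}$. The data force the leak below about $n^{-1/2}$, whereas the surplus states go unvisited only if it is below about $n^{-1}$.

For $\gamma_*>0$, the limit $Y_{\gamma_*,k}$ is stochastically larger than a Poisson variable with mean $\gamma_*\log2$, although the two have the same mass at zero. The reason is that each visited surplus state has its own row, through which further states can be reached.

## 5 Discussion

We have shown that the posterior number of states of the iHMM stays bounded in probability, and that its limit is governed by the top-level concentration. The consistency in Theorem 2 should be expected to set in slowly, because the data penalize $\gamma$ only through $(\log n)^{-\gamma}$. It is therefore compatible with the redundant states seen in practice.

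Three extensions are not covered. First, (A1) excludes Gaussian emissions in which both mean and variance vary freely, as well as unrestricted multinomial emissions. Second, zeros in $P^0$ would change the prior mass near the truth. Third, in the sticky model of Fox et al. (2011), long visits to a surplus state may be detectable at smaller leaks, so we expect a different limit law there.

## Appendix A. Prior Mass of a Small Leak

We split the marked parameters into

$$u=(P,\theta_1,\dots,\theta_k),\qquad \omega'=\big(\alpha,\gamma,\beta,s_1,(\pi'_i)_{i\le k},(\pi_i,\theta_i)_{i>k}\big),\qquad \omega=(\omega',\varepsilon_1,\dots,\varepsilon_k).$$

The parameter $u$ has dimension $D$ and true value $u_0$. Let $\varphi(\omega)$ be the conditional density of $P$ given $\omega$, evaluated at $P^0$. On the set $\{\alpha\le n^{1/8},\ \varepsilon\le n^{-1/3}\}$, define the measures

$$\mathbf Q(d\omega)=\varphi(\omega)\,\mathbf M(d\omega),\qquad \overline{\mathbf Q}(d\omega)=(1+\alpha)^m\prod_{j\le k}p_j\ \mathbf M(d\omega).$$

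For $B\sim Beta(a,b)$, with binomial coefficients defined through the gamma function,

$$\Pr(B\le t)=\frac b{a+b}\binom{a+b}a\int_0^tay^{a-1}(1-y)^{b-1}dy,\qquad 1\le\binom{a+b}a\le2(1+a+b)^a. \tag{1}$$

Replacing $b$ by $b+1$ in the identity gives $\binom{a+b}at^a(1-t)^b\le1$. Iterating this inequality shows that the $Dir(ap)$ density at a fixed interior point is at most $Ca^{k-1}\prod_jp_j$. Hence $\mathbf Q\le C\overline{\mathbf Q}$.

Put $x=\alpha\beta_0\log n$, the rescaled concentration of the hypernode.

**Lemma 3.** *Let $\mathbf R$ be $\mathbf Q$ or $\overline{\mathbf Q}$, and let $a\ge1/3$. There is $c_{\mathbf R}\in(0,\infty)$ such that*

$$\mathbf R(\varepsilon\le n^{-a})/v_n\to c_{\mathbf R}\,a^{-\gamma_*}.$$

*Under $\mathbf R(\cdot\mid\varepsilon\le n^{-a})$, we have $\gamma\to\gamma_*$ in probability, and $(\alpha,p)$ and $x$ converge jointly in law to independent limits. The first limit has positive, finite coordinates. The second is $Gamma(\gamma_*,ka)$, read as zero if $\gamma_*=0$.*

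*Proof.* Let $F=\Pr(\varepsilon_1\le n^{-a}\mid\alpha,\beta)$. By Lemma 2, the restriction of $\mathbf R$ to $\{\varepsilon\le n^{-a}\}$ gives $(\alpha,\gamma,p,x)$ the density

$$G\cdot\gamma^{k-1}(\log n)^{-\gamma}\cdot\alpha^{-\gamma}\cdot\gamma x^{\gamma-1}\cdot\frac{F^k}{1-\beta_0},\qquad x<\alpha\log n,\quad\alpha\le n^{1/8}, \tag{2}$$

with respect to the hyperprior times $dp\,dx$. Here $G$ is $\varphi/\prod_jp_j$ or $(1+\alpha)^m$, so $G\le C(1+\alpha)^m$.

By (1), $F\le C(1-\beta_0)e^{-x/5}$ for large $n$. Also $F\to e^{-ax}$, uniformly for bounded $x$ and for $\alpha$ in compact subsets of $(0,\infty)$.

On $\{\gamma>\gamma'\}$, return to the variable $\beta_0$ and use $\beta_0^{\gamma-1}\le\beta_0^{\gamma'-1}$. By (H), this region has mass $O((\log n)^{-\gamma'})=o(v_n)$.

On $\{\gamma\le\gamma'\}$, we have $G\alpha^{-\gamma}\le C(1+\alpha)^m(1+\alpha^{-\gamma'})$, which is integrable. The measures $\gamma x^{\gamma-1}e^{-x/5}dx$ are bounded and tight. The prior on $\gamma$, reweighted by $\gamma^{k-1}(\log n)^{-\gamma}/v_n$, converges to a point mass at $\gamma_*$. As $\gamma\to\gamma_*$, the measure $\gamma x^{\gamma-1}dx$ converges to the measure on $[0,\infty)$ with distribution function $x^{\gamma_*}$, which gives $e^{-kax}$ the integral $\Gamma(1+\gamma_*)(ka)^{-\gamma_*}$. Finally, $G$ converges to a positive function of $(\alpha,p)$ alone. Dominated convergence in (2) proves the lemma. ∎

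In particular, $\beta_0\to0$ in probability under these conditional laws. Since $s_1\sim\beta$, there are constants $c_i>0$ such that

$$\overline{\mathbf Q}(s_1>k)=o(v_n),\qquad \mathbf Q(\varepsilon\le n^{-a},\,s_1=i)/v_n\to c_ia^{-\gamma_*}\quad(i\le k). \tag{3}$$

## Appendix B. Upper Bounds

Let $L_0$ be the true density of $X$. For an event $\mathcal E$ about the parameters and the hidden path, put

$$Z(\mathcal E)=\mathbb E\Big[1_{\mathcal E}\prod_{t\le n}f_{\theta_{s_t}}(X_t)\Big]\Big/L_0(X),$$

where $X$ is held fixed. For marked events we also sum over markings. For unmarked events, $\Pi(\mathcal E\mid X)=Z(\mathcal E)/Z_n$. As in Schwartz (1965), Fubini's theorem gives

$$\mathbb E_0[1_\Omega Z(\mathcal E)]\le\mathbb P(\mathcal E,\ X\in\Omega)$$

for every set $\Omega$ of samples, with $\mathbf M$ in place of $\mathbb P$ for marked events.

Fix $\delta\in(0,1/20)$ and an integer $r>3D/\delta$. Put $R=rk+1$ and $\lambda_n=n^{-1/2}\log n$. Inequalities are asserted for large $n$.

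### B.1 Tests

Let $\nu_i$ be the fraction of time spent in state $i$. Let $n_{ij}$ be the number of transitions from $i$ to $j$, and put $n_i=\sum_jn_{ij}$. For a word $w$ in the alphabet $\{1,\dots,k\}$, let $n\hat F(w)$ be its number of occurrences in the label sequence of the hidden path. Let $F^0(w)>0$ be its stationary probability under $P^0$. For $l\ge2$, define

$$\rho_l=\max\Big\{\sum_i\nu_i\Delta(\theta_i)^2,\ \ \max_j\Big|\sum_i\nu_i\zeta_j(\theta_i)\Big|,\ \ \max_{|w|\le l}|\hat F(w)-F^0(w)|\Big\}.$$

Let $T_l$ be the largest absolute value among the coordinates of the statistics

$$\frac1n\sum_tg_0(X_t),\qquad\frac1n\sum_tg'_j(X_t),\qquad\frac1n\sum_t\prod_{i\le|w|}g_{w_i}(X_{t+i-1})-F^0(w)\quad(|w|\le l).$$

The true chain mixes geometrically, so $\mathbb E_0T_l^2=O(1/n)$. Hence the set

$$\Omega=\{T_2\le M/\sqrt n,\ \ T_R\le\sqrt{(\log n)/n}\}$$

satisfies $\liminf\mathbb P_0(\Omega)\ge1-C/M^2$.

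Under $\mathbb P$, the observations are independent given the parameters and the hidden path. By (A1), one of the statistics in $T_l$ has conditional mean at least $c_l\rho_l$ in absolute value. The bounded differences inequality gives

$$\mathbb P(X\in\Omega\mid\text{parameters, path})\le C_Me^{-cn\rho_2^2}, \tag{4}$$

with constants independent of $\delta$. It also shows that the left side is $O(e^{-c\log^2n})$ when $\rho_R>\lambda_n$. These bounds require no mixing property of $\pi$.

Call $\mathcal E$ *negligible* if, for every $M$, the mass of $\mathcal E\cap\{X\in\Omega\}$ is $O(n^{-D/2-c})$ for some $c>0$. A negligible event satisfies $Z(\mathcal E)=o_P(\kappa_n)$. We have just shown that $\{\rho_R>\lambda_n\}$ is negligible.

Next, suppose that $k$ states with distinct labels each have frequency at least $b>0$. Condition on the path, on all labels, and on all parameters except the emission parameters of these states. If $\rho_2\le y\le\lambda_n$, the first term of $\rho_2$ places each of these parameters near its $\theta_j^0$, where $h$ is bounded. The second term confines each to a ball of radius $y/b$. Thus

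$$\text{the conditional probability of }\{\rho_2\le y\}\text{ is at most }C(y/b)^{kd}. \tag{5}$$

### B.2 Typical paths

Let $\mathcal T$ be the event that $\alpha\le n^{1/8}$, that $K_n\le n^\delta$, and that

$$\Big|\sum_{j\in B}n_{ij}-n_i\pi_i(B)\Big|\le\big(\sqrt{n\pi_i(B)}+\log n\big)\log n \tag{6}$$

for every visited state $i$ and every set $B$ that is a single visited state or the complement of $k$ visited states. We claim that $\mathbb P(\mathcal T^c)=O(n^{-D-1})$.

The bound on $\alpha$ follows from (H). Given $\alpha$ and $\beta$, each row can be generated by a Pólya urn, so every visited state appears among $n$ independent draws from $\beta$. Given $\gamma$, the number of distinct draws is a sum of independent Bernoulli variables with total mean at most $1+\gamma(1+\log n)$. Its moments are therefore bounded by powers of $\log n$, which gives the bound on $K_n$.

The weight of each draw is $Beta(1,\gamma)$. Outside an event of probability $O(n^{-D-1})$, every visited state thus has $\beta_i\ge n^{-D-2}$, and there are at most $n^{D+2}$ such states. Given $\pi$, the successive exits from a state can be read from an i.i.d. sequence. Bernstein's inequality and a union bound over polynomially many choices of $i$, $B$ and $n_i$ now give (6).

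### B.3 Transition counts

We need to show that the prior does not concentrate on any particular value of the pair frequencies. A *circulation* is a square matrix in which each row sum equals the corresponding column sum. A *frame* consists of a set $S$ of at most $r$ states and integer circulations $\Xi_1,\dots,\Xi_m$ on $S$ with the following properties:

* their entries are bounded by a fixed constant;
* the entries of each $\Xi_l$ sum to zero;
* the $k\times k$ matrices obtained by summing their entries according to labels are linearly independent.

The counts are *$b$-thick* for the frame if $n_i\ge bn$ for all $i\in S$, and $n_{ij}\ge bn$ wherever some $\Xi_l$ is nonzero.

Let $\mathcal F$ be generated by $\alpha,\gamma,\beta,s_1$, the emission parameters, the rows outside $S$, and the normalized restrictions to $S^c$ of the rows in $S$.

**Lemma 4.** *Let $\mathcal B$ be determined by $\mathcal F$ and the counts outside $S\times S$. For $y\ge1/n$,*

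$$\mathbb P\big(\mathcal B,\ b\text{-thick},\ \max_{|w|=2}|\hat F(w)-F^0(w)|\le y\ \big|\ \mathcal F\big)\le C\{(1+\alpha)y\}^m\,\mathbb P\big(\mathcal B,\ \tfrac b2\text{-thick}\ \big|\ \mathcal F\big).$$

*The constant depends only on $b$, $k$, $|S|$ and the bound on the entries.*

*Proof.* The counts and $s_1$ determine the last state. By Whittle's (1955) formula, in its spanning-tree form, the number of paths with given counts is

$$\prod_i\frac{n_i!}{\prod_jn_{ij}!}\ \sum_{\mathfrak t}\prod_{(i,j)\in\mathfrak t}\frac{n_{ij}}{n_i}.$$

Here $\mathfrak t$ ranges over the spanning trees of the visited states that are directed toward the last state.

Add $\sum_lz_l\Xi_l$ to a $b$-thick count matrix, where the $z_l$ are integers with $|z_l|\le cn/(1+\alpha)$. For small $c$ the result is $b/2$-thick. The path length, the last state, the set of positive entries and the event $\mathcal B$ are unchanged. Boundedly many $n_{ij}$ and $n_i$ change, each by a factor in $[1/2,2]$, so the tree sum changes by a bounded factor.

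By Lemma 1(a), the only other part of the conditional probability of the count matrix that changes is

$$\prod_{i\in S}\frac{n_i!}{(\alpha)_{n_i}}\prod_{j\in S}\frac{(\alpha\beta_j)_{n_{ij}}}{n_{ij}!}.$$

A unit increase of $l\ge1$ changes $\log\{(a)_l/l!\}$ by at most $(1+a)/l$ in absolute value. So this product also changes by a bounded factor.

Each matrix counted on the left of the lemma therefore has at least $\{cn/(1+\alpha)\}^m$ images of comparable probability on the right. By linear independence, each image arises from at most $C(ny)^m$ matrices on the left. Summing proves the claim. ∎

### B.4 Localization

Put $b_0=(\min_{ij}P^0_{ij})^2/10$. For a marking, let $W$ be the number of times $t\le n$ with $s_t>k$. Let $\mathcal L$ be the event that

$$\text{state } j\text{ has label }j\ \ (j\le k),\qquad n_{ij}\ge b_0n\ \ (i,j\le k),\qquad W\le n^{1/2+2\delta}.$$

At most one marking satisfies $\mathcal L$.

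**Lemma 5.** *The event that no marking satisfies $\mathcal L$ is negligible.*

*Proof.* We may assume that $K_n\le n^\delta$ and $\rho_R\le\lambda_n$. Call a state *heavy* if $\nu_i\ge n^{-1/2+\delta}$. The other states together occupy at most $n^{1/2+2\delta}$ times.

A heavy state must satisfy $\Delta(\theta_i)^2\le n^{-\delta}\log n$. Given the path and labels, these events are independent, and each has probability at most $n^{-\delta/3}$. Having $r$ or more heavy states is therefore negligible.

Suppose there are fewer than $r$. Each word $w$ of length at most $R$ is then spelled by heavy states at least $nF^0(w)/2$ times. Hence a single sequence of heavy states spells it at least $bn$ times, for a constant $b>0$.

Take a simple cycle, possibly a loop, in the complete directed graph on $\{1,\dots,k\}$. Apply the last observation to the word that goes around this cycle $r$ times. Among the $r+1$ visits to its starting label, two use the same heavy state. This gives a closed walk whose edges all have counts at least $bn$ and whose labels trace a positive multiple of the cycle.

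Simple cycles span the space of $k\times k$ circulations, which has dimension $m+1$. We can therefore choose such closed walks, with count matrices $C_0,\dots,C_m$, whose sums according to labels are linearly independent. Write $|C_l|$ for their lengths. The matrices $\Xi_l=|C_0|C_l-|C_l|C_0$ form a frame on the states of these walks, and the counts are $b$-thick for it.

A path is $b/2$-thick for only boundedly many frames. Summing Lemma 4 over frames shows that these conditions on the path and labels have probability $O(\lambda_n^m)$.

Each label has a state of frequency at least $b$, so (5) supplies a further factor $O(\lambda_n^{kd})$. Any additional heavy state supplies a factor $n^{-\delta/3}$. Having more than $k$ heavy states thus has probability $O(\lambda_n^Dn^{-\delta/3})$ and is negligible. If there are exactly $k$, they satisfy $\mathcal L$, because $F^0(w)\ge10b_0$ for every word of length two. ∎

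On $\mathcal L\cap\mathcal T\cap\{\rho_R\le\lambda_n\}$, the definition of $\rho_R$ and (6) give

$$|u-u_0|+\varepsilon\le C(\lambda_n+W/n). \tag{7}$$

### B.5 A bound without logarithmic loss

Let $V\le W$ be the number of transitions from marked to surplus states.

**Lemma 6.** *With $C_M$ independent of $\delta$,*

$$\mathbb E_0[1_\Omega Z(\mathcal L\cap\mathcal E)]\le C_Mn^{-D/2}\,\overline{\mathbf Q}(\mathcal E^*)+o(\kappa_n)$$

*in each of the following cases:*

1. *$\mathcal E$ is determined by $\omega'$, and $\mathcal E^*=\mathcal E$;*
2. *$\mathcal E=\{\varepsilon>n^{-1/2-\delta}\}$ and $\mathcal E^*=\{n^{-1/2-3\delta}<\varepsilon\le n^{-1/2+3\delta}\}$;*
3. *$\mathcal E=\{V\ge1\}$ and $\mathcal E^*=\{\varepsilon>n^{-2}\}$.*

*Proof.* In cases 1 and 3, put $\mathcal B=\mathcal E$. In case 2, put $\mathcal B=\{V\ge n^{1/2-2\delta}\}$, which contains $\mathcal E\cap\mathcal L\cap\mathcal T$ by (6).

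Use the frame formed by the marked states and a fixed integer basis of the circulations with total zero. Both $\mathcal B$ and $W$ are determined by $\mathcal F$ and the counts outside $S\times S$. Applying (5) and then Lemma 4, and summing over markings, gives for $n^{-1/2}\le y\le\lambda_n$

$$\mathbf M(\mathcal L,\mathcal B,\rho_2\le y)\le Cy^DI,\qquad I=\int(1+\alpha)^m\,1\{\mathcal B,\ \tfrac{b_0}2\text{-thick},\ W\le n^{1/2+2\delta}\}\,d\mathbf M.$$

Sum (4) over the shells $(l-1)/\sqrt n\le\rho_2<l/\sqrt n$ within $\{\rho_2\le\lambda_n\}$. This bounds the expectation in the lemma by $C_Mn^{-D/2}I+o(\kappa_n)$.

It remains to bound $I$. Only boundedly many markings are thick, so $\mathcal T^c$ contributes $o(v_n)$ by the Cauchy–Schwarz inequality. On $\mathcal T$, (6) gives $\varepsilon\le n^{-1/2+3\delta}\le n^{-1/3}$ and $\min_{ij}P_{ij}\ge b_0/4$. In case 2 it also gives $\varepsilon>n^{-1/2-3\delta}$.

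Given $\omega$, the entries $P_{jj}$ are independent with means $p_j$. By Markov's inequality, the event $\min_{ij}P_{ij}\ge b_0/4$ has conditional probability at most $C\prod_jp_j$. Thus $I\le C\overline{\mathbf Q}(\mathcal E^*)+o(v_n)$ in cases 1 and 2. In case 3 the same bound follows because $\Pr(V\ge1\mid u,\omega)\le1/n$ when $\varepsilon\le n^{-2}$. ∎

## Appendix C. Proofs of Theorems 1 and 2

Let $L_{u,i}$ be the density of $X$ under the $k$-state HMM with parameter $u$ started at $i$. Put

$$\mathcal U=\{|u-u_0|\le n^{-1/2}\log^2n\},\qquad B_i=n^{D/2}\prod_jh(\theta_j^0)\int_{\mathcal U}\frac{L_{u,i}(X)}{L_0(X)}\,du .$$

**Lemma 7.** *(a) $1/\sum_iB_i$ is bounded in probability.*

*(b) Let $\mathcal C\subset\{s_1\le k,\ \alpha\le n^{1/8},\ \varepsilon\le n^{-1/2}\}$ be determined by $\omega$. Suppose that for some $c>0$ the following hold uniformly over $\omega\in\mathcal C$ and $u\in\mathcal U$: the conditional law of $X$ is within $O(n^{-c})$ of $L_{u,s_1}$ in total variation, and $\Pr(W>\sqrt n\mid u,\omega)=O(n^{-c})$. Then*

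$$Z(\mathcal L,\mathcal C,u\in\mathcal U)=(1+o(1))\,n^{-D/2}\sum_{i\le k}B_i\,\mathbf Q(\mathcal C,s_1=i)+o_P(\kappa_n).$$

*Proof.* (a) Let $L_u\le\sum_iL_{u,i}$ be the density with parameter $u$ and the true initial law. By (A2), the Hellinger affinity between the laws of $(s_t,X_t)_{t\le n}$ under $u$ and $u_0$ is at least $(1-C|u-u_0|^2)^n$. Hence $\|L_u-L_0\|_1\le C\sqrt n\,|u-u_0|$.

By Markov's inequality, the average of $L_u/L_0$ over $\{|u-u_0|\le\eta/\sqrt n\}$ exceeds $1/2$ with probability at least $1-C\eta$. On that event $\sum_iB_i\ge c\eta^D$.

(b) Since $\alpha\le n^{1/8}$, the conditional density of $u$ given $\omega$ equals $(1+o(1))\varphi(\omega)\prod_jh(\theta_j^0)$, uniformly on $\mathcal U$. In particular,

$$\mathbf M(\mathcal C,u\in\mathcal U)=O(n^{-D/2}\log^{2D}n). \tag{8}$$

From any marked state, the next two states are a prescribed marked pair with probability at least $(\min_{ij}P^0_{ij})^2/4$. Azuma's inequality along odd times and the assumption on $W$ show that $\mathcal L$ fails with conditional probability $O(n^{-c})$. By (8), removing $\mathcal L$ and replacing the conditional density of $X$ by $L_{u,s_1}$ both cost $o(\kappa_n)$ in $L^1(\mathbb P_0)$. ∎

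**Proof of Theorem 1.** Lemma 7(b) applies to $\mathcal C=\{s_1\le k,\ \alpha\le n^{1/8},\ \varepsilon\le n^{-2}\}$, since the chain can then be coupled with the $k$-state chain with probability at least $1-1/n$. At most one marking satisfies $\mathcal L$, so $Z_n\ge Z(\mathcal L,\mathcal C,u\in\mathcal U)$. By (3) and Lemma 7(a), $\kappa_n/Z_n$ is bounded in probability.

Lemma 5, case 1 of Lemma 6 with the sure event, and Lemma 3 give $Z_n=O_P(\kappa_n)$. The lower bound on $Z_n$ shows that negligible events have vanishing posterior probability. The contraction statement follows from Lemma 5 and (7) with $2\delta<\eta$. ∎

**Proof of Theorem 2.** On $\mathcal L$, we can have $K_n\ne k$ only if $s_1>k$ or $V\ge1$. By (3), $\overline{\mathbf Q}(s_1>k)=o(v_n)$. When $\gamma_*=0$, Lemma 3 with $a=1/3$ and $a=2$ gives $\overline{\mathbf Q}(\varepsilon>n^{-2})=o(v_n)$. Lemma 5 and cases 1 and 3 of Lemma 6 now give $Z(K_n\ne k)=o_P(\kappa_n)$. Divide by $Z_n$ and use Theorem 1. ∎

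## Appendix D. Proof of the Limit Law

By Theorem 2 we may assume $\gamma_*>0$. Write $Y=Y_{\gamma_*,k}$.

### D.1 Reduction to finitely many surplus states

Fix $J\ge1$ and a compact set $\Theta_0\subset\Theta$, and put $q=(\log n)^{-1/2}$. Let $\mathcal G$ be the event that

* $s_1\le k$;
* $\theta_i\in\Theta_0$ and $\varepsilon_i\le q$ for $k<i\le k+J$;
* $\sum_{j>J}\pi'_{ij}\le n^{-D-2}$ for all $i\le k+J$.

This event is determined by $\omega'$. We claim that for all large $J$ there is a $\Theta_0$ such that

$$\limsup_n\overline{\mathbf Q}(\mathcal G^c)/v_n\le\delta. \tag{9}$$

Given $(\alpha,\beta)$, the conditions on $s_1$ and the $\varepsilon_i$ fail with probability at most $\beta_0(1+J/q)$. This tends to zero by Lemma 3.

Put $\bar\beta=\sum_{j>J}\beta'_j$. The sum in the last condition is $Beta(x\bar\beta/\log n,\ x(1-\bar\beta)/\log n)$. When $x\le\log n$, (1) shows that each row satisfies the condition with probability at least $(1-\bar\beta)e^{-(D+2)x\bar\beta}$. The total failure probability is at most $(k+J)\{1+(D+2)x\}\bar\beta$. Since $x$ is tight and $\mathbb E(\bar\beta\mid\gamma)\le\{\gamma/(1+\gamma)\}^J$, this is small in probability for large $J$. Choosing $\Theta_0$ with $JH(\Theta_0^c)$ small gives (9).

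Put $\mathcal H=\mathcal G\cap\{\alpha\le n^{1/8},\ \varepsilon\le n^{-1/2-\delta}\}$. For $\omega\in\mathcal H$, redirect all transitions into states beyond $k+J$ to the state $k+1$. This changes the conditional law of the path by at most $n^{-D-1}$ in total variation.

In the redirected chain, an excursion into the surplus states starts with probability at most $\varepsilon$ per step and continues with probability at most $q$. Hence $\mathbb E(2^W\mid u,\omega)\le(1+4\varepsilon)^n$. For the original chain and every $u$, it follows that

$$\Pr(W>\sqrt n\mid u,\omega)=O(n^{-D-1}). \tag{10}$$

### D.2 A small leak cannot be detected

**Lemma 8.** *Uniformly over $\omega\in\mathcal H$ and $u\in\mathcal U$, the conditional law of $X$ is within $O(n^{-\delta})$ of $L_{u,s_1}$ in total variation.*

*Proof.* We use the second-moment method on the redirected chain. Put $\bar j=j$ for $j\le k$ and $\bar j=1$ otherwise. It suffices to compare the law of $(\bar s_t,X_t)_{t\le n}$ with the law of the states and observations in the $k$-state model. Let $\|\cdot\|$ be the $L^2$ norm under the latter law.

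Let $\Lambda_t(j)$ be the joint density of the first $t$ pairs and the event $s_t=j$, divided by the density of those pairs in the $k$-state model. Then

$$\Lambda_t(j)=\sum_i\Lambda_{t-1}(i)\,\pi_{ij}\,\xi_t(j),\qquad \xi_t(j)=\frac{1\{\bar s_t=\bar j\}\,f_{\theta_j}(X_t)}{P_{\bar s_{t-1}\bar s_t}\,f_{\theta_{\bar s_t}}(X_t)}.$$

In the $k$-state model, given the past, $\xi_t(j)$ has mean one and, by (A3), bounded second moment.

Put $\Lambda_t=\sum_j\Lambda_t(j)$ and $\Lambda'_t=\sum_{j>k}\Lambda_t(j)$, so that $\Lambda_1=1$ and $\Lambda'_1=0$. For $i\le k$, the term $\Lambda_{t-1}(i)$ vanishes unless $i=\bar s_{t-1}$. In that case $\sum_{j\le k}\pi_{ij}\{\xi_t(j)-1\}=0$. Minkowski's inequality therefore gives

$$\|\Lambda_t-\Lambda_{t-1}\|\le C\big(\varepsilon\|\Lambda_{t-1}\|+\|\Lambda'_{t-1}\|\big),\qquad\|\Lambda'_t\|\le C\big(\varepsilon\|\Lambda_{t-1}\|+q\|\Lambda'_{t-1}\|\big).$$

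The likelihood ratio $\Lambda_t$ is a martingale, so its norm is nondecreasing. Once $Cq\le1/2$, induction gives $\|\Lambda'_t\|\le2C\varepsilon\|\Lambda_t\|$. Orthogonality of the increments then gives

$$\|\Lambda_n\|^2\le(1+C'\varepsilon^2)^n=1+O(n^{-2\delta}).$$

Thus $\|\Lambda_n-1\|=O(n^{-\delta})$. ∎

### D.3 The visited states

Give the edge $(i,j)$ the length $\tau_{ij}=-\log\pi_{ij}/\log n$. For $k<j\le k+J$, let $d_j$ be the length of the shortest directed path from $\{1,\dots,k\}$ to $j$ within $\{1,\dots,k+J\}$.

**Lemma 9.** *Fix $\eta\in(0,1)$. Suppose $\omega\in\mathcal H$, $u\in\mathcal U$, and $|d_j-1|>\eta$ for all $j$. Then $K_n=k+\#\{j:d_j<1\}$ with conditional probability $1-O(n^{-\eta})$, uniformly.*

*Proof.* Again use the redirected chain. The closed walks through surplus states based at a given state have total weight at most $1/(1-q)$. Erasing loops shows that, at any given time, the probability of starting an excursion that reaches $j$ is at most $Cn^{-d_j}$. So a state with $d_j>1+\eta$ is visited with probability $O(n^{-\eta})$.

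Conversely, from any state the chain reaches $j$ within $J+2$ steps with probability at least $cn^{-d_j}$. It can return to the marked states, move to the start of a shortest path, and follow that path. So a state with $d_j<1-\eta$ is missed with probability at most $e^{-cn^\eta}$. The same bound applies to the marked states. ∎

We now find the limit law of the $d_j$ under $\mathbf Q(\cdot\mid\varepsilon\le n^{-1/2},\ s_1=i_0)$, for $i_0\le k$. By Lemma 3, $x$ converges to a $Gamma(\gamma_*,k/2)$ variable, whatever the value of $i_0$. The sequence $\beta'$ converges to an independent $\mathrm{PD}(\gamma_*)$ sequence. By Lemma 1(b), the limits of $x_j=x\beta'_{j-k}$, $j>k$, form a Poisson process with intensity $\gamma_*y^{-1}e^{-ky/2}dy$.

Given $(\alpha,\beta)$, write each row as normalized independent gamma variables, merging the states beyond $k+J$. The normalizer is $Gamma(\alpha,1)$, so its logarithm is tight. If $G\sim Gamma(y/\log n,1)$, then $-\log G/\log n$ converges in law to an exponential variable with rate $y$.

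Before conditioning on the leak, the $\tau_{ij}$ with $j>k$ therefore converge to independent exponential variables with rates $x_j$, and likewise for the merged state. The variable $-\log\varepsilon_i/\log n$ converges jointly to the minimum of these in row $i$. By lack of memory, conditioning on $\varepsilon\le n^{-1/2}$ adds $1/2$ to each limiting length in a marked row.

In the limit, explore the graph in order of distance, starting at time $1/2$ with $k$ states reached. While $N$ states have been reached, an unreached state $j$ is reached at rate $Nx_j$. Equivalently, give state $j$ an independent exponential threshold $E_j$ with rate $x_j$, and declare it reached when $\int_{1/2}^tN(s)\,ds$ equals $E_j$. Over all $j>k$, the points $k/2+E_j$ form a Poisson process with intensity

$$\int_0^\infty\frac{\gamma_*e^{-ky/2}}y\ ye^{-y(a-k/2)}\,dy=\frac{\gamma_*}a,\qquad a>k/2 .$$

If all surplus states are used, the $l$th is reached at time

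$$\frac12+\sum_{i\le l}\frac{A_i-A_{i-1}}{k+i-1},$$

so exactly $Y$ are reached before time one. Since $Y<\infty$, using only the first $J$ surplus states gives the same count with probability tending to one as $J\to\infty$. For each $J$, the limiting distances have no atom at one.

### D.4 Conclusion

Choose $J$ and $\Theta_0$ so that (9) holds and the truncated count differs from $Y$ with probability at most $\delta$. Choose $\eta$ so that some limiting distance is within $\eta$ of one with probability at most $\delta$. For $l\ge0$, put

$$\mathcal C_l=\mathcal H\cap\big\{\#\{j:d_j<1\}=l,\ \ \min_j|d_j-1|>\eta\big\}.$$

Let $c'_i=c_i2^{\gamma_*}$. Section D.3, Lemma 3, (3) and (9) give

$$\limsup_n\frac{\mathbf Q(\mathcal H,s_1=i)}{v_n}\le c'_i,\qquad\liminf_n\frac{\mathbf Q(\mathcal C_l,s_1=i)}{v_n}\ge c'_i\Pr(Y=l)-C\delta, \tag{11}$$

with $C$ independent of $\delta$.

We next check that $\mathcal L\cap\mathcal H\cap\{u\notin\mathcal U\}$ is negligible. On $\mathcal T\cap\{\rho_R\le\lambda_n\}$, (7) shows that this event requires $W>\sqrt n$ and $\min_{ij}P_{ij}\ge b_0/4$. The parameters in $\mathcal H$ with the latter property have $\mathbf M$-mass at most $C\overline{\mathbf Q}(\mathcal H)=O(1)$. The claim follows from (10).

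By Lemma 8 and (10), Lemma 7(b) applies to $\mathcal H$ and to $\mathcal C_l$. Applying it to $\mathcal C_l$, and using Lemma 9, (8) and (11), gives

$$\frac{Z(K_n=k+l)}{\kappa_n}\ge\sum_iB_i\big\{c'_i\Pr(Y=l)-C\delta-o(1)\big\}-o_P(1).$$

Applying it to $\mathcal H$, and using Lemma 5 and (11), gives

$$\frac{Z_n}{\kappa_n}\le\sum_iB_i\{c'_i+o(1)\}+\frac{Z(\mathcal L\setminus\mathcal H)}{\kappa_n}+o_P(1).$$

The event $\{\alpha>n^{1/8}\}$ is negligible. Cases 1 and 2 of Lemma 6, together with (9) and Lemma 3, therefore give

$$\limsup_n\ \mathbb E_0[1_\Omega Z(\mathcal L\setminus\mathcal H)]/\kappa_n\le C_M\delta .$$

The $B_i$ do not depend on $\delta$ or $M$, and $1/\sum_iB_i$ is bounded in probability. Let $n\to\infty$, then $\delta\to0$, and then $M\to\infty$. We obtain

$$\Pi(K_n=k+l\mid X)\ge\Pr(Y=l)-o_P(1)\qquad\text{for every }l\ge0.$$

Since the probabilities $\Pr(Y=l)$ sum to one, these lower bounds imply convergence in total variation. This proves Theorem 3. ∎
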